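\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\dC}{\mathrm d_C}
\newcommand{\fApp}{f_{\mathrm{App}}}
\numberwithin{equation}{section}

\title[A short proof for canonical coordinates]{A short proof that apparent
singularities give canonical coordinates for rank two irregular connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60 (primary), 14D20, 53D30, 34M03 (secondary)}
\keywords{Moduli space of connections, apparent singularities, Liouville form}

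\begin{document}

\begin{abstract}
Komyo, Loray, Saito and Szab\'o proved that the apparent singularities $q_j$
and the accessory parameters $p_j$ are Darboux coordinates on the moduli space
of rank 2 meromorphic connections on a curve. We give a shorter proof by
computing a local primitive of the symplectic form. This primitive is a sum of
residues at simple poles, and it equals $\sum p_j\,dq_j$. Birationality of the
coordinate map is deduced afterwards, in the stronger form that the map is an
open immersion. The same primitive also gives their formula for
$\mathrm{SL}_2$-connections.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of
Komyo--Loray--Saito--Szab\'o \cite{KLSS}, which provides canonical coordinates
for rank 2 connections with unramified irregular singularities on a curve of any
genus.

The use of apparent singularities as canonical coordinates goes back to Okamoto
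\cite{Oka} on the projective line. It was extended by Iwasaki \cite{Iwa} to
Fuchsian projective connections in higher genus, and by Dubrovin--Mazzocco
\cite{DM} to higher rank. Oblezin \cite{Obl} related it to Hecke modifications.
For irregular connections on the projective line, see Diarra--Loray \cite{DL}
and Komyo \cite{Kom}; for Higgs bundles, see \cite{GNR,DT}. For connections of
any rank without poles, Dimakis--Dinh--Xu \cite{DDX} have constructed Lagrangian
correspondences from apparent singularities. Choi--Xu \cite{CX} extend these to
colliding singularities by means of twisted cotangent stacks and
Calogero--Moser spaces. In the setting of the present paper, the only earlier
proof that we know is the one in \cite{KLSS}.

\subsection{Our setting}\label{ss:setting}
Let $C$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Fix
an effective divisor $D=\sum_i m_i[t_i]$ of degree $n>0$, and assume that
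$N:=4g-3+n>0$. Fix two polar parts $\nu^+,\nu^-\in H^0(D,K(D)|_D)$, with
residues $\theta_i^+,\theta_i^-$ at $t_i$, such that
\begin{itemize}
\item[(i)] $\nu^+-\nu^-$ generates $K(D)|_D$, that is, the leading coefficients
differ at each $t_i$;
\item[(ii)] $\sum_i(\theta_i^++\theta_i^-)=1-2g$;
\item[(iii)] $\sum_i\theta_i^{\pm}\notin\mathbb Z$ for every choice of signs.
\end{itemize}
Write $X=(C,D,\nu^\pm)$. A \emph{connection over $X$} is a rank 2 bundle $E$ of
degree $2g-1$ with a connection $\nabla\colon E\to E\otimes K(D)$ whose polar
part, the $\cO_D$-linear map $\nabla|_D$, is conjugate to
$\operatorname{diag}(\nu^-,\nu^+)$. Its quasi-parabolic structure is the
$\nu^+$-eigenline $l\subset E|_D$. By (iii) and the residue formula, $\nabla$
has no invariant line subbundle. The moduli space $M_X$ of these connections
carries the symplectic form $\omega$ of Inaba--Saito \cite{IS}, which we recall
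in Section \ref{ss:symplectic}.

\subsection{$\mathrm{GL}_2$-connections}
We have $\chi(E)=1$. Let $M_X^0\subset M_X$ be the open set where $H^0(C,E)$ is
spanned by one section $s$, and where the divisor $B$ of
$$
s\wedge\nabla s\in H^0(C,\det E\otimes K(D))
$$
is reduced and disjoint from $D$. The points of $B=q_1+\dots+q_N$ are the
\emph{apparent singularities}. The accessory parameter $p_j$ lifts $q_j$ to a
twisted cotangent bundle $S\to C\setminus D$, whose symplectic form is
$dp\wedge dq$ (see Section \ref{ss:accessory}). This defines a morphism
$$
\fApp\colon M_X^0\longrightarrow\Sym^N(S)_0,\qquad
(E,\nabla)\longmapsto\{(q_j,p_j)\}_{j=1}^N,
$$
where the subscript $0$ means that the $q_j$ are distinct.

\begin{thmA}[Theorem \ref{thm:main} and Proposition \ref{prop:open} below]
\label{A}
At every point of $M_X^0$ we have
$$
\omega=\fApp^*\Big(\sum_{j=1}^N dp_j\wedge dq_j\Big).
$$
Moreover, $M_X^0$ is nonempty and $\fApp$ is an open immersion. In particular,
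$\fApp$ is birational.
\end{thmA}

The formula and the birationality are due to \cite{KLSS}. Their proof first
solves an interpolation problem, in order to parametrize the generic
connection. It then diagonalizes the polar parts, computes the variations of the
transition and connection matrices, and evaluates the bilinear \v{C}ech pairing
at each $q_j$ and each $t_i$. A second interpolation argument gives
birationality.

We compute a 1-form instead. If a family of connections is glued along circles
by matrices $G_j$, and $A_j$ are the connection matrices inside the circles,
then
\begin{equation}\label{eq:intro}
\omega=d\lambda+c,\qquad
\lambda=\sum_j\frac1{2\pi\sqrt{-1}}\int\tr\big(A_j\,G_j^{-1}dG_j\big).
\end{equation}
Here $d$ acts on the parameters, and $c$ is the Kac--Moody cocycle evaluated on
$G_j^{-1}dG_j$. For the gluing defined by $s$, the matrix $G_j^{-1}dG_j$ is
$(z-q_j)^{-1}$ times a matrix independent of $z$. Hence $c=0$, and one reads off
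$\lambda=\sum p_j\,dq_j$. This applies to any family in $M_X^0$, so no
parametrization is needed. No circle is drawn around a point of $D$, and the
variations of the $A_j$ are never computed. The formula for $\omega$ then forces
the fibers of $\fApp$ to be discrete, while linearity shows that they are
connected.

Two ingredients are borrowed, and both are proved again below. The first is the
material of Section \ref{sec:companion}, which comes from \cite{KLSS} (and from
\cite{DL} when $g=0$): the companion form, the constancy of its polar part, the
frame at $q_j$, and the description of $p_j$ as a diagonal entry. The second is
\eqref{eq:intro}, which is in substance the familiar symplectic form on the
twisted cotangent bundle of a loop group; compare \cite{Woo,Hur,BIKMS}. The
closest relative of our residue calculation is Krichever's expression of the
symplectic form in Tyurin parameters \cite{Kri}. Our contribution is to combine
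the two ingredients, and to deduce birationality from the result.

\subsection{$\mathrm{SL}_2$-connections}
The second main theorem of \cite{KLSS} concerns connections with a fixed
determinant $(L_0,\nabla_{L_0})$. Put $W=H^0(C,L_0\otimes K(D))$. On an open set
of their moduli space, the section $a=s\wedge\nabla s\in W$ and an extension
class $b\in W^\vee$ give a map to $\mathbb PW\times\mathbb PW^\vee$. This map was
studied by Loray--Saito \cite{LS} and Matsumoto \cite{Mat}.

\begin{thmA}[Theorem \ref{thm:sl2} below]\label{B}
On this open set, the symplectic form is the pull-back of $d\eta$, where
$$
\eta=-\Big(\sum_i\theta_i^-\Big)\frac{\langle a,db\rangle}{\langle a,b\rangle}.
$$
\end{thmA}

This also follows from \eqref{eq:intro}: for a unipotent gluing matrix, $c=0$
and $\lambda=\eta$.

\subsection{The organization of this paper}
Section \ref{sec:companion} defines $\fApp$. Section \ref{sec:symplectic} proves
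\eqref{eq:intro} and Theorem \ref{A}, and Section \ref{sec:sl2} proves Theorem
\ref{B}. Apart from textbook facts, we rely only on the construction of
$(M_X,\omega)$ in \cite{IS}.

\section{The companion form and the accessory parameters}\label{sec:companion}

Let $(E,\nabla)\in M_X^0$. We write $\dC$ for the exterior derivative along $C$.

\subsection{The companion form along $D$}
Regard sections $\xi$ of $K(D)^{-1}$ as vector fields vanishing on $D$, and put
$$
\phi\colon E_0:=\cO_C\oplus K(D)^{-1}\longrightarrow E,\qquad
(f,\xi)\longmapsto fs+\nabla_\xi s .
$$
The determinant of $\phi$ is $s\wedge\nabla s$, so $\phi$ is an isomorphism away
from $B$. The \emph{companion form} of $\nabla$ is the meromorphic connection
$$
\nabla_0:=\phi^*\nabla=\begin{pmatrix}\dC&\beta\\ 1&\delta\end{pmatrix}
$$
on the fixed bundle $E_0$. Since $\phi$ is invertible near $D$, the polar part
of $\nabla_0$ has trace $\nu^++\nu^-$ and determinant $\nu^+\nu^-$. Therefore
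\begin{equation}\label{eq:D}
\nabla_0|_D=\begin{pmatrix}0&-\nu^+\nu^-\\ 1&\nu^++\nu^-\end{pmatrix}.
\end{equation}
The eigenvectors $(-\nu^{\mp},1)$ of this matrix form a basis by (i). In
particular, the eigenline $\phi^{-1}(l)\subset E_0|_D$ does not depend on
$(E,\nabla)$.

\subsection{A frame at an apparent singularity}
Let $z$ be a coordinate near a point $q\in B$. We identify $q$ with $z(q)$, and
put $w=z-q$ and $s_1=\nabla_{\partial_z}s$. If $s(q)$ were zero, then
$s\wedge s_1$ would vanish twice at $q$. So $s(q)\neq0$, and
$s_1(q)=-\zeta s(q)$ for a unique $\zeta\in\C$. Define a holomorphic section $e$
by
\begin{equation}\label{eq:e}
w\,e=s_1+\zeta s .
\end{equation}
Then $s\wedge e=(s\wedge s_1)/w$ does not vanish, so $(s,e)$ is a frame of $E$
near $q$. By \eqref{eq:e}, the connection matrix in this frame has the form
\begin{equation}\label{eq:A}
A=\begin{pmatrix}-\zeta&h\\ w&P\end{pmatrix}\dC z
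\qquad\text{with $h$ and $P$ holomorphic.}
\end{equation}
We set
$$
p:=P(q).
$$

In this chart, $\beta$ and $\delta$ are the functions defined by
$\nabla_{\partial_z}s_1=\beta s+\delta s_1$. Applying $\nabla_{\partial_z}$ to
\eqref{eq:e} gives
\begin{equation}\label{eq:betadelta}
\beta=\frac\zeta w+\zeta P+wh,\qquad \delta=\frac1w+P-\zeta,
\end{equation}
and hence
\begin{equation}\label{eq:expansion}
\beta=\frac\zeta w+p\zeta+O(w),\qquad \delta=\frac1w+p-\zeta+O(w).
\end{equation}
Thus $p=\res_q\beta+(\delta-1/w)|_q$, which is the definition of the accessory
parameter in \cite{KLSS}. Conversely, if $\beta$ and $\delta$ satisfy
\eqref{eq:expansion}, then \eqref{eq:betadelta} defines holomorphic functions
$P$ and $h$, with $P(q)=p$.

\subsection{The twisted cotangent bundle}\label{ss:accessory}
A \emph{connection at $q$} on a line bundle $L$ is a $\C$-linear map from germs
of sections of $L$ at $q$ to $(L\otimes K)|_q$ that satisfies the Leibniz rule.

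\begin{definition}
Let $S\to C\setminus D$ be the affine bundle whose fiber over $q$ consists of the
connections at $q$ on $K(D)^{-1}\otimes\cO_C(q)$.
\end{definition}

This line bundle is the restriction of
$L_\delta=\mathrm{pr}_1^*K(D)^{-1}\otimes\cO_{C\times C}(\Delta_C)$ to
$C\times\{q\}$. So $S$ is the part over $C\setminus D$ of the surface called
$\boldsymbol\Omega(L_\delta,D)$ in \cite{KLSS}.

A coordinate $z$ gives coordinates $(q,p)$ on $S$, where $p\,\dC z$ is the
connection form in the generator $\partial_z/(z-q)$. A change of coordinate
$\tilde z=\psi(z)$ multiplies this generator by
$(z-q)/\big(\psi'(z)(\psi(z)-\psi(q))\big)$. Taking the logarithmic derivative at
$z=q$, we get
$$
\tilde p\,d\tilde q=p\,dq-\tfrac32\,d\log\psi'(q).
$$
Hence $dp\wedge dq$ is a well-defined symplectic form on $S$.

The map $\phi$ identifies $E/\cO_Cs$ with $K(D)^{-1}\otimes\cO_C(B)$, and the
class of $e$ with $\partial_z/w$. The matrix \eqref{eq:A} is upper triangular at
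$q$, so $\nabla$ induces a connection at $q$ on this quotient. It is the point
of $S$ with coordinates $(q,P(q))$. The $N$ points obtained in this way form
$\fApp(E,\nabla)$. This description uses no coordinate and is algebraic in
families, so $\fApp$ is a morphism.

\section{A primitive of the symplectic form and canonical coordinates}
\label{sec:symplectic}

\subsection{Symplectic structure}\label{ss:symplectic}
Inaba and Saito \cite[Sections 2 and 4]{IS} show that $M_X$ is smooth and
quasi-projective of pure dimension $2N$, that it locally carries a universal
family, and that the following rule defines a symplectic form $\omega$ on it.

Take a family of connections over $X$, parametrized by a polydisc $T$, and a
Stein cover $\{U_\alpha\}$ of $C$. Over each $U_\alpha\times T$, choose an
isomorphism $\varphi_\alpha$ onto $(E,l)$ from a quasi-parabolic bundle that is
constant along $T$. Put $G_{\alpha\beta}=\varphi_\alpha^{-1}\varphi_\beta$. A
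tangent vector $v$ to $T$ is represented by the cocycle
$$
u_{\alpha\beta}=G_{\alpha\beta}^{-1}\,v(G_{\alpha\beta}),\qquad
v_\alpha=v(\varphi_\alpha^*\nabla),
$$
where the two terms are transported to $E$ by $\varphi_\beta$ and
$\varphi_\alpha$ respectively. Then $\omega(v,v')$ is the class
\begin{equation}\label{eq:pairing}
\big[\{\tr(u_{\alpha\beta}u'_{\beta\gamma})\},\
\{\tr(v_\alpha u'_{\alpha\beta}-u_{\alpha\beta}v'_\beta)\}\big]
\in\mathbf H^2(\cO_C\to K)=H^1(C,K)\cong\C .
\end{equation}

We use covers of the following kind. The sets $U_1,\dots,U_k$ are disjoint
coordinate discs in $C\setminus D$, and $U_0$ is the complement of smaller
closed concentric discs. Let $\oint_j$ denote $1/(2\pi\sqrt{-1})$ times the
integral over a positively oriented circle in the annulus $U_0\cap U_j$. The
isomorphism $H^1(C,K)\cong\C$ is $\{\sigma_{0j}\}\mapsto\sum_j\oint_j\sigma_{0j}$,
as in \cite[Section 3.5]{KLSS}.

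For $j\ge1$, we take $\varphi_j$ to be a frame, with connection matrix $A_j$. We
write $G_j=G_{0j}$ and $u_j=G_j^{-1}v(G_j)$, and similarly $u_j'$ for $v'$.

\begin{lem}\label{lem:primitive}
On $T$ we have $\omega=d\lambda+c$, where
$$
\lambda(v)=\sum_{j=1}^k\oint_j\tr(A_ju_j),\qquad
c(v,v')=\sum_{j=1}^k\oint_j\tr(u_j\,\dC u_j').
$$
\end{lem}

\begin{proof}
No three distinct sets of the cover meet, so only the second component of
\eqref{eq:pairing} occurs. We work on one annulus, in the frame $\varphi_j$, and
omit $j$. Differentiating $\dC+A=G^{-1}\circ\varphi_0^*\nabla\circ G$ along $v$
gives $v_0=v(A)-\dC u-[A,u]$. So the annulus contributes
$$
\oint\tr\big(v(A)u'-v'(A)u-A[u,u']\big)-\oint\tr\big((\dC u)\,u'\big)
$$
to $\omega(v,v')$. Extend $v$ and $v'$ to constant vector fields on $T$. Then
$v(u')-v'(u)=-[u,u']$, so the first term equals
$v\oint\tr(Au')-v'\oint\tr(Au)$. This is the contribution of the annulus to
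$d\lambda(v,v')$. After an integration by parts, the second term is its
contribution to $c(v,v')$.
\end{proof}

\subsection{Canonical coordinates}

\begin{thm}\label{thm:main}
On $M_X^0$ we have $\omega=\fApp^*\big(\sum_{j=1}^N dp_j\wedge dq_j\big)$.
\end{thm}

\begin{proof}
Take any point of $M_X^0$, and discs $U_1,\dots,U_N$ centered at its apparent
singularities. Let $T\subset M_X^0$ be a polydisc around this point, so small
that each $q_j$ stays inside the smaller disc. Since $H^1(C,E)=0$ throughout
$T$, we can choose $s$ holomorphically in the parameters. Then $q_j$, $\zeta_j$
and the frames $(s,e_j)$ are holomorphic in the parameters too.

On $U_0$ take $\varphi_0=\phi$. This is allowed because $\phi^{-1}(l)$ is
constant by \eqref{eq:D}. On $U_j$ take the frame $(s,e_j)$, and omit $j$ from
now on. By definition, $u$ is the matrix of the variation of $(s,e)$ when $s$
and $s_1$ are held fixed. Varying \eqref{eq:e} gives
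$w\,v(e)=v(\zeta)s+v(q)e$, that is,
$$
u=\frac1w\begin{pmatrix}0&v(\zeta)\\ 0&v(q)\end{pmatrix}.
$$
So $\tr(u\,\dC u')$ is a constant multiple of $w^{-3}\dC z$, and $c=0$. By
\eqref{eq:A},
$$
\oint\tr(Au)=\oint\Big(v(\zeta)+\frac{P\,v(q)}{w}\Big)\dC z=p\,v(q).
$$
Thus $\lambda=\sum_jp_j\,dq_j$, and Lemma \ref{lem:primitive} gives the theorem.
\end{proof}

\subsection{Birationality}
Given distinct points $q_1,\dots,q_N\in C\setminus D$, a coordinate near each of
them, and $\zeta\in\C^N$, let $E(q,\zeta)\supset E_0$ be the bundle obtained by
adjoining the section $e_j=(\zeta_j,\partial_z)/(z-q_j)$ near each $q_j$. It has
degree $2g-1$, and its section $s=(1,0)$ vanishes nowhere. By \eqref{eq:e},
$\phi$ identifies the bundle of any point of $M_X^0$ with some $E(q,\zeta)$.

\begin{lem}\label{lem:nonempty}
The space $M_X^0$ is nonempty.
\end{lem}

\begin{proof}
Since $\deg K(D)>0$, we have $h^0(E_0)=1$. By Riemann--Roch and Serre duality,
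$V=H^0(C,E_0^\vee\otimes K)$ has dimension $N$. For $E=E(q,\zeta)$, the space
$H^0(C,E^\vee\otimes K)$ consists of the elements of $V$ that kill the $N$
vectors $(\zeta_j,\partial_z)\in E_0|_{q_j}$. A nonzero element of $V$ does not
kill a general such vector. Choosing the vectors one at a time, we therefore
obtain $H^1(C,E)=0$ and $H^0(C,E)=\C s$.

It remains to find a connection $E\to E\otimes K(D)$ with $\nabla_\xi s=(0,\xi)$
and with polar part \eqref{eq:D}. Such connections exist locally: near $q_j$
take \eqref{eq:A} with $h=P=0$, and elsewhere take any local $\beta,\delta$ with
the required polar parts. They form a torsor under $\mathcal G\otimes K$, where
$\mathcal G$ is the bundle of endomorphisms of $E$ that kill $s$. Let
$o\in H^1(C,\mathcal G\otimes K)$ be its class.

The class $\tr(o)\in H^1(C,K)$ is the obstruction to a connection on $\det E$
with polar part $\nu^++\nu^-$. It vanishes by the Fuchs relation (ii). Now
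$\ell\mapsto\ell(s)\,\mathrm{id}-s\otimes\ell$ is an isomorphism
$E^\vee\to\mathcal G$, under which the trace becomes $\ell\mapsto\ell(s)$. Hence
$\tr\colon H^1(C,\mathcal G\otimes K)\to H^1(C,K)$ is Serre dual to the
isomorphism $s\colon H^0(C,\cO_C)\to H^0(C,E)$. Therefore $o=0$.
\end{proof}

\begin{prop}\label{prop:open}
The morphism $\fApp$ is an open immersion with dense image.
\end{prop}

\begin{proof}
Since $\omega$ is nondegenerate, Theorem \ref{thm:main} shows that the
differential of $\fApp$ is injective. Both spaces are smooth of dimension $2N$,
so $\fApp$ is \'etale.

Suppose that two points have the same image $\{(q_j,p_j)\}$. Let
$\nabla_0^0,\nabla_0^1$ be their companion forms and $\zeta^0,\zeta^1\in\C^N$
their parameters. For $\tau\in\C$ put
$$
\nabla_0^\tau=(1-\tau)\nabla_0^0+\tau\nabla_0^1,\qquad
\zeta^\tau=(1-\tau)\zeta^0+\tau\zeta^1 .
$$
For fixed $(q_j,p_j)$, the conditions \eqref{eq:D} and \eqref{eq:expansion} are
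affine linear in $(\beta,\delta,\zeta)$, so they hold for every $\tau$. By the
converse noted after \eqref{eq:expansion}, $\nabla_0^\tau$ is holomorphic on
$E(q,\zeta^\tau)$ at each $q_j$. We obtain an algebraic family of connections
over $X$ that joins the two points.

By semicontinuity, $h^0(E(q,\zeta^\tau))=1$ on a cofinite subset of $\C$
containing $0$ and $1$. Over this connected set the family lies in $M_X^0$, and
its image is constantly $\{(q_j,p_j)\}$. The fibers of an \'etale map are
discrete, so the two points coincide.

Thus $\fApp$ is \'etale and injective, hence an open immersion. Its image is
dense by Lemma \ref{lem:nonempty}, because $\Sym^N(S)_0$ is irreducible.
\end{proof}

\section{The symplectic form for a fixed trace connection}\label{sec:sl2}

Fix a line bundle $L_0$ of degree $2g-1$ and a connection $\nabla_{L_0}$ on it
with polar part $\nu^++\nu^-$. Let $M_X(L_0,\nabla_{L_0})_0\subset M_X$ be the
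locus where $(\det E,\tr\nabla)\cong(L_0,\nabla_{L_0})$, the space $H^0(C,E)$ is
spanned by a nowhere vanishing section $s$, and $E|_D=\cO_Ds\oplus l$. Its
symplectic form $\omega_0$ is given by \eqref{eq:pairing} on trace-free
cocycles, so it is the restriction of $\omega$.

On this locus, $E$ is an extension of $L_0$ by $\cO_C$, and $l$ splits the
extension over $D$. These data have a class $b$ in $H^1(C,L_0^{-1}(-D))$, the
Serre dual $W^\vee$ of $W=H^0(C,L_0\otimes K(D))$. Put
$a=s\wedge\nabla s\in W$. Both $a$ and $b$ are well defined up to scalars.
Rescaling them by functions changes the form $\eta$ of Theorem \ref{B} by a
closed form. So $d\eta$ descends to the complement of the incidence divisor
$\Sigma=\{\langle a,b\rangle=0\}$ in $\mathbb PW\times\mathbb PW^\vee$.

\begin{thm}\label{thm:sl2}
The pair $([a],[b])$ maps $M_X(L_0,\nabla_{L_0})_0$ to
$(\mathbb PW\times\mathbb PW^\vee)\setminus\Sigma$, and the pull-back of $d\eta$
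is $\omega_0$.
\end{thm}

\begin{proof}
Take a family over a small polydisc $T$, with holomorphic choices of $s$ and of
the isomorphism $\det E\cong L_0$. Use a cover with a single disc $U_1$, and fix
a trivialization of $L_0$ on $U_1$. Since $U_0\times T$ and $U_1\times T$ are
Stein, the extension splits over both, and the first splitting can be chosen to
extend the one given by $l$. Take these splittings as $\varphi_0$ and
$\varphi_1$. Then
$$
G_1=\begin{pmatrix}1&\tilde b\\ 0&1\end{pmatrix},\qquad
u_1=\begin{pmatrix}0&v(\tilde b)\\ 0&0\end{pmatrix},\qquad
A_1=\begin{pmatrix}\alpha_1&*\\ a&*\end{pmatrix},
$$
where the cocycle $\tilde b$ represents $b$. Hence $c=0$ and
$\lambda(v)=\oint_1a\,v(\tilde b)=\langle a,v(b)\rangle$.

Let $\alpha_0$ be the 1-form in the $(1,1)$-entry of $\varphi_0^*\nabla$. Its
polar part is $\nu^-$, the eigenvalue of $\nabla|_D$ on $E|_D/l$. On the annulus
we have $\alpha_1=\alpha_0-a\tilde b$, and $\alpha_1$ is holomorphic on $U_1$.
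The residue theorem on $U_0$ gives
$$
\langle a,b\rangle=\oint_1\alpha_0=-\sum_i\theta_i^-,
$$
which is nonzero by (iii). So the image avoids $\Sigma$, and
$\lambda=\langle a,db\rangle$ is the pull-back of $\eta$. Lemma
\ref{lem:primitive} completes the proof.
\end{proof}

\end{document}
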